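\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mV}{\mathsf V}
\newcommand{\mE}{\mathsf E}
\newcommand{\mv}{\mathsf v}
\newcommand{\mw}{\mathsf w}
\newcommand{\me}{\mathsf e}
\newcommand{\mf}{\mathsf f}
\newcommand{\mg}{\mathsf g}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Fully supported eigenfunctions via test functions]{Fully supported eigenfunctions of quantum graphs via test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pl\"umer and T\"aufer that the standard Laplacian on a compact metric tree has infinitely many simple eigenvalues whose eigenfunctions vanish at no vertex. No secular function is involved: a test function made of cosines locates the eigenvalues, and the triangle inequality shows that they have the required properties. The method extends to Dirichlet vertices, $\delta$-couplings and bounded potentials. It also yields infinitely many fully supported eigenfunctions on every compact connected metric graph, as conjectured by Hofmann, Kennedy, Mugnolo and Pl\"umer.
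\end{abstract}

\maketitle

\section{Introduction}

A \emph{metric graph} is a network of intervals, and a \emph{quantum graph} is a self-adjoint differential operator on such a network, most often the Laplacian. In contrast to the situation on a single interval, an eigenfunction may be zero on a whole edge. It is natural to ask whether infinitely many eigenfunctions avoid this, whatever the edge lengths are. The question decides whether Courant's bound on the number of nodal domains is asymptotically attained along a subsequence.

Pl\"umer and T\"aufer~\cite{PT} gave a positive answer for trees, in the strong form recalled in Theorem~\ref{thm:tree}, and for graphs with a Dirichlet vertex. Kurasov~\cite{Kur21} then found a shorter proof. The purpose of this note is to prove Theorem~\ref{thm:tree} using only the pigeonhole principle, Parseval's identity and the triangle inequality. The same idea gives Theorem~\ref{thm:general}, which contains the other theorems of~\cite{PT}, and Theorem~\ref{thm:all}, which covers the graphs left open there.

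Both earlier proofs obtain eigenvalues as zeros of a secular determinant, and much of their work goes into showing that a certain zero survives perturbation. We obtain the eigenvalues from a test function. For a self-adjoint operator an approximate eigenfunction always forces an eigenvalue nearby, so that no non-degeneracy has to be checked.

Section~\ref{sec:results} fixes the setting, reviews earlier work and states the theorems. The entire proof of Theorem~\ref{thm:tree} is in Section~\ref{sec:trees}. Theorems~\ref{thm:general} and~\ref{thm:all} are proved in Sections~\ref{sec:general} and~\ref{sec:cycles}.

\section{Preliminaries and main results}\label{sec:results}

Throughout, $\cG$ is a connected metric graph with finite vertex set $\mV$ and finite, non-empty edge set $\mE$. An edge $\me=\mv\mw$ is parametrized by $[0,\ell_\me]$, $0<\ell_\me<\infty$, from its \emph{initial vertex} $\mv$ to its \emph{terminal vertex} $\mw$; the orientations may be chosen freely. We put $L:=\sum_{\me\in\mE}\ell_\me$ and write $\mE_\mv$ for the set of edges at $\mv$. The restriction of a function $f$ to $\me=\mv\mw$ is $f_\me$, and we set $\partial_\me f(\mv):=f_\me'(0)$ and $\partial_\me f(\mw):=-f_\me'(\ell_\me)$. The norm and inner product are those of $L^2(\cG)$.

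Given a real potential $q\in L^\infty(\cG)$, let $Hf:=-f''+qf$, defined on the edgewise $H^2$-functions that are continuous on $\cG$ and obey at each vertex $\mv$ a prescribed condition of one of the following types:
\begin{itemize}
\item \emph{standard}: $\sum_{\me\in\mE_\mv}\partial_\me f(\mv)=0$;
\item \emph{$\delta$-coupling}: $\sum_{\me\in\mE_\mv}\partial_\me f(\mv)=\alpha_\mv f(\mv)$, where $\alpha_\mv\in\RR$;
\item \emph{Dirichlet}: $f(\mv)=0$.
\end{itemize}
We put $\alpha_\mv:=0$ at standard and Dirichlet vertices, and write $-\Delta$ for $H$ if $q$ and all $\alpha_\mv$ vanish. The set of Dirichlet vertices is $\mV_D$. As in~\cite{PT}, they are required to have degree one, so that $\cG\setminus\mV_D$ is connected. Subdividing an edge by a standard vertex leaves $H$ unchanged, so we may assume that there are no loops and that no edge joins two Dirichlet vertices.

The operator $H$ is self-adjoint and has an orthonormal basis $(\psi_j)_{j\in\NN}$ of real eigenfunctions with eigenvalues $\lambda_1\le\lambda_2\le\dots\to\infty$, see~\cite{BK}. All eigenfunctions below are real. An eigenfunction has \emph{full support} if it vanishes identically on no edge. This is the case if it has no zero in $\mV\setminus\mV_D$. An eigenvalue is \emph{generic} if it is simple and its eigenfunction has no zero in $\mV\setminus\mV_D$.

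Hofmann, Kennedy, Mugnolo and Pl\"umer conjectured that the Laplacian always has an eigenbasis with infinitely many members of full support~\cite[Conjecture~4.3]{HKMP}. If $\nu_j$ is the number of nodal domains of $\psi_j$, then $\nu_j/j$ and $|\{\psi_j\neq0\}|/L$ have the same accumulation points by~\cite[Proposition~3.4]{HKMP}. (This is stated for $q\geq0$, which can be arranged by adding a constant.) Any such basis therefore satisfies
\begin{equation}\label{eq:Pleijel}
\limsup_{j\to\infty}\frac{\nu_j}{j}=1,
\end{equation}
in contrast to Pleijel's theorem for planar domains~\cite{Ple}. The conjecture was known for a residual set of edge lengths~\cite{BL}, for rationally independent lengths~\cite{ABB}, and for pairwise commensurable lengths~\cite[Section~4]{HKMP}. The main theorem of~\cite{PT} needs no assumption on the lengths.

\begin{theorem}[{\cite[Theorem~1]{PT}}]\label{thm:tree}
If $\cG$ is a tree and all its vertices are standard, then $-\Delta$ has infinitely many generic eigenvalues.
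\end{theorem}

The proof in~\cite{PT} builds a secular determinant, shows by surgery formulas and induction that it has a simple zero at the origin, and reproduces this zero at high frequencies by almost periodicity and Taylor's theorem. The simplest earlier proof we know is Kurasov's~\cite{Kur21}. It describes the spectrum through the zero set of a secular polynomial on a torus and shows that the origin is a regular point of that set. It draws on the equality of orders of zeros and multiplicities of eigenvalues, on a Hadamard formula, and on a multiplicity formula for equilateral graphs. We keep the idea, common to both papers, of looking at frequencies $\omega$ for which all $\omega\ell_\me$ are close to $2\pi\ZZ$, but we need none of these results.

Our next statement includes Theorems~2, 3 and~4 of~\cite{PT}.

\begin{theorem}\label{thm:general}
If $\cG$ is a tree or $\mV_D\neq\emptyset$, then $H$ has infinitely many generic eigenvalues.
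\end{theorem}

In~\cite{PT} the potential is constant on each edge, and simplicity is not asserted when $\mV_D\ne\emptyset$. For $H=-\Delta$, simplicity in that case is due to Kurasov~\cite{Kur21}.

Some hypothesis on $\cG$ is needed, because all positive eigenvalues of a circle are double. However, it is only simplicity that can fail.

\begin{theorem}\label{thm:all}
For every $\cG$ and $H$ as above, every real orthonormal eigenbasis of $H$ has infinitely many members with no zero in $\mV\setminus\mV_D$. In particular, \cite[Conjecture~4.3]{HKMP} is true, and~\eqref{eq:Pleijel} holds for every such basis.
\end{theorem}

We are not aware of an earlier proof of the conjecture for graphs with cycles, arbitrary edge lengths and no Dirichlet vertex.

\section{A cosine test function and the case of trees}\label{sec:trees}

In this section all vertices are standard and $H=-\Delta$. For $\omega>0$ we put
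\[
d(\omega):=\sum_{\me\in\mE}\big|e^{i\omega\ell_\me}-1\big|.
\]
We show that there are large eigenvalues $\omega^2$ with small $d(\omega)$, and that on a tree all of these are generic.

For the first step we use the cosine waves which are exact eigenfunctions when the lengths are commensurable~\cite[Section~4]{HKMP}. Similar test functions, also built by simultaneous approximation, serve to disprove observability of waves on networks; see~\cite{DZ} and~\cite[Section~4.1]{ADJL}. Recall that for $u$ in the domain of $H$ and $\mu\in\RR$, Parseval's identity gives
\begin{equation}\label{eq:Parseval}
\|(H-\mu)u\|^2=\sum_j(\lambda_j-\mu)^2\langle u,\psi_j\rangle^2\geq\min_j(\lambda_j-\mu)^2\,\|u\|^2 .
\end{equation}

\begin{lemma}\label{lem:existence}
For every $\varepsilon\in(0,\frac12]$ there is an eigenvalue $\omega^2$ with $\omega\geq\varepsilon^{-1}-3\varepsilon$ and $d(\omega)\leq4\varepsilon L$.
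\end{lemma}

\begin{proof}
By the pigeonhole principle, two of the points $(m\ell_\me/\varepsilon)_{\me\in\mE}$, $m\in\NN$, of the torus $(\RR/2\pi\ZZ)^{\mE}$ differ by at most $\varepsilon\ell_\me$ in each coordinate $\me$. Taking their difference, we find $\tau\geq1/\varepsilon$ and numbers $k_\me$ with
\begin{equation}\label{eq:Dirichlet}
k_\me\ell_\me\in2\pi\ZZ\quad\text{and}\quad|k_\me-\tau|\leq\varepsilon\qquad\text{for all }\me\in\mE .
\end{equation}
The function given by $u_\me(x):=\cos(k_\me x)$ has value $1$ and derivative $0$ at both ends of every edge, so it lies in the domain of $-\Delta$. Moreover,
\[
\|(-\Delta-\tau^2)u\|\leq\max_{\me\in\mE}|k_\me^2-\tau^2|\,\|u\|\leq3\varepsilon\tau\|u\| .
\]
By~\eqref{eq:Parseval}, some eigenvalue $\omega^2$, $\omega\geq0$, satisfies $|\omega^2-\tau^2|\leq3\varepsilon\tau$, and hence $|\omega-\tau|\leq3\varepsilon$. Finally, $|e^{i\omega\ell_\me}-1|\leq|\omega-k_\me|\ell_\me\leq4\varepsilon\ell_\me$ for every edge.
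\end{proof}

The second step is a quantitative counterpart of the observation in~\cite{PT} that the secular matrix of a tree has one-dimensional kernel at frequency zero.

\begin{lemma}\label{lem:criterion}
If $\cG$ is a tree, then every eigenvalue $\omega^2$ with $\omega>0$ and $d(\omega)<1$ is generic.
\end{lemma}

\begin{proof}
Let $\psi$ be a real element of the eigenspace that vanishes at some vertex $\mv$. It suffices to show $\psi=0$: evaluation at each vertex is then injective on the eigenspace, which must therefore be one-dimensional.

Orient all edges away from $\mv$. The function $z_\me:=\psi_\me-i\psi_\me'/\omega$ solves $z_\me'=i\omega z_\me$, so $z_\me(x)=c_\me e^{i\omega x}$, and its increment along $\me$ is
\[
h_\me:=z_\me(\ell_\me)-z_\me(0)=(e^{i\omega\ell_\me}-1)\,c_\me .
\]
Fix an edge $\me$ for which $|c_\me|$ is maximal. Let $P$ be the set of edges on the path from $\mv$ to the initial vertex of $\me$, and let $S$ consist of $\me$ and all edges beyond it. Then
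\begin{equation}\label{eq:telescope}
\re c_\me=\psi(\mv)+\sum_{\mf\in P}\re h_\mf,
\qquad
\im c_\me=-\sum_{\mf\in S}\im h_\mf .
\end{equation}
The first identity is a telescoping sum, because $\psi$ is continuous. For the second, the standard condition at the terminal vertex of $\mf$ reads $\psi_\mf'(\ell_\mf)=\sum_\mg\psi_\mg'(0)$, where $\mg$ runs over the edges starting there, if any. Summing over $\mf\in S$ gives $\sum_{\mf\in S}\psi_\mf'(\ell_\mf)=\sum_{\mf\in S}\psi_\mf'(0)-\psi_\me'(0)$, as required.

Since $\psi(\mv)=0$ and the sets $P$ and $S$ are disjoint, \eqref{eq:telescope} yields
\[
|c_\me|\leq\sum_{\mf\in\mE}|h_\mf|\leq d(\omega)\,|c_\me| .
\]
Thus $c_\me=0$, and $\psi=0$ by the choice of $\me$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Letting $\varepsilon\to0$ in Lemma~\ref{lem:existence}, we obtain arbitrarily large eigenvalues $\omega^2$ with $d(\omega)<1$. They are generic by Lemma~\ref{lem:criterion}.
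\end{proof}

\begin{remark}
The number $M:=\max_\me|c_\me|\geq\|\psi\|_\infty$ does not depend on the orientations. If we keep the term $\psi(\mv)$ in~\eqref{eq:telescope}, we find $|\psi(\mv)|\geq(1-d(\omega))M$ at every vertex. The values at adjacent vertices differ by at most $d(\omega)M$, so all vertex values have the same sign once $d(\omega)<2/3$. This recovers the additional positivity statement for trees in~\cite{Kur21}.
\end{remark}

\section{Dirichlet vertices, $\delta$-couplings and bounded potentials}\label{sec:general}

We now repeat the two steps for a general operator $H$. As in~\cite{PT}, a ground state serves as the model for the eigenfunctions we seek, and the second step is carried out by compactness.

Let $\omega_0^2$, $\omega_0\geq0$, be the lowest eigenvalue of the Laplacian $-\Delta$ with Dirichlet conditions on $\mV_D$ and standard conditions elsewhere. Thus $\omega_0=0$ exactly if $\mV_D=\emptyset$. We use the Perron--Frobenius property that this eigenvalue is simple and has an eigenfunction $\varphi$ which is strictly positive on $\cG\setminus\mV_D$~\cite{Kur19}. Call a sequence $\omega_n\to\infty$ \emph{resonant} if $e^{i\omega_n\ell_\me}\to e^{i\omega_0\ell_\me}$ for all $\me\in\mE$. Adding $\omega_0$ to the numbers $\tau$ in~\eqref{eq:Dirichlet} and letting $\varepsilon\to0$, we obtain a resonant sequence $(\tau_n)$, which we fix.

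For $c\in\CC^\mE$, let $W(c,\omega)$ be the function that equals $\re(c_\me e^{i\omega x})$ on each edge $\me$. Integration gives
\begin{equation}\label{eq:product}
\big\langle W(b,\omega),W(c,\omega)\big\rangle=\frac12\sum_{\me\in\mE}\ell_\me\re\big(\overline{b_\me}c_\me\big)+O\Big(\frac{|b|\,|c|}{\omega}\Big).
\end{equation}
If $f$ is real and $z_\me=f_\me-if_\me'/\omega$, then $f(\mv)+i\partial_\me f(\mv)/\omega$ equals $\overline{z_\me(0)}$ at the initial vertex of $\me$ and $z_\me(\ell_\me)$ at its terminal vertex. Accordingly, we set
\[
c_{\me,\mv}:=\begin{cases}\overline{c_\me}&\text{if $\mv$ is the initial vertex of $\me$,}\\ e^{i\omega_0\ell_\me}c_\me&\text{if $\mv$ is the terminal vertex of $\me$.}\end{cases}
\]
Let $K$ be the real vector space of all $c\in\CC^\mE$ such that, at every vertex $\mv$, the number $c(\mv):=\re c_{\me,\mv}$ is independent of $\me\in\mE_\mv$, and
\begin{equation}\label{eq:K}
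c(\mv)=0\quad\text{if }\mv\in\mV_D,\qquad\quad\sum_{\me\in\mE_\mv}\im c_{\me,\mv}=0\quad\text{if }\mv\notin\mV_D .
\end{equation}
This space corresponds to the kernel of the secular matrix of~\cite{PT} at $\omega_0$. It contains an element $a$ with $a(\mv)>0$ for all $\mv\notin\mV_D$:
\begin{itemize}
\item[(a)] If $\mV_D\neq\emptyset$, then $\omega_0>0$, and $c\in K$ says precisely that $W(c,\omega_0)$ satisfies the vertex conditions of $-\Delta$. Hence $K=\RR a$, where $W(a,\omega_0)=\varphi$.
\item[(b)] If $\mV_D=\emptyset$, then $\omega_0=0$ and we take $a:=(1,\dots,1)$. For $c\in K$, all the numbers $\re c_\me$ and $c(\mv)$ coincide, since $\cG$ is connected. If $\cG$ is a tree, then~\eqref{eq:K} forces $\im c_\me=0$ on an edge at a leaf, and hence on all edges, by removing leaves one at a time. So $K=\RR a$ for trees.
\end{itemize}

\begin{lemma}\label{lem:quasimode}
There are real functions $u_n$ in the domain of $H$ with
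\[
\|u_n-W(a,\tau_n)\|\to0\qquad\text{and}\qquad\|(H-\tau_n^2)u_n\|=o(\tau_n).
\]
\end{lemma}

\begin{proof}
For each endpoint $\mv$ of an edge $\me$, let $y_{\me,\mv}$ be the real solution of $-y''=\tau_n^2y$ on $\me$ with
\[
y(\mv)=a(\mv),\qquad\partial_\me y(\mv)=\tau_n\im a_{\me,\mv}+\frac{\alpha_\mv a(\mv)}{|\mE_\mv|}.
\]
Since $a\in K$, these data satisfy the vertex conditions of $H$. They also give $y(\mv)+i\partial_\me y(\mv)/\tau_n\to a_{\me,\mv}$. As $(\tau_n)$ is resonant, it follows for either endpoint that $y_{\me,\mv}(x)=\re(b_ne^{i\tau_nx})$ with $b_n\to a_\me$.

On $\me=\mv\mw$, fix a smooth real function $\chi$ that equals $1$ near $\mv$ and $0$ near $\mw$, and put $u_n:=\chi y_{\me,\mv}+(1-\chi)y_{\me,\mw}$. Then $u_n$ lies in the domain of $H$, and $u_n-W(a,\tau_n)\to0$ uniformly. The difference $g:=y_{\me,\mv}-y_{\me,\mw}$ satisfies $g=o(1)$ and $g'=o(\tau_n)$ uniformly on $\me$, whence
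\[
(H-\tau_n^2)u_n=qu_n-2\chi'g'-\chi''g=o(\tau_n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:limit}
Let $f_n$ be normalized eigenfunctions of $H$ with eigenvalues $\omega_n^2$, where $(\omega_n)$ is resonant. Then there is $c\in K\setminus\{0\}$ such that, along a subsequence,
\[
\|f_n-W(c,\omega_n)\|\to0\qquad\text{and}\qquad f_n(\mv)\to c(\mv)\quad\text{for all }\mv\in\mV.
\]
\end{lemma}

\begin{proof}
On an edge $\me$, the function $z:=f_n-if_n'/\omega_n$ solves $z'=i\omega_nz-iqf_n/\omega_n$. As $qf_n$ is bounded in $L^1$, we have
\[
z(x)=c^{(n)}_\me e^{i\omega_nx}+O(1/\omega_n)\quad\text{uniformly on $\me$, where }c^{(n)}_\me:=z(0).
\]
Taking real parts gives $\|f_n-W(c^{(n)},\omega_n)\|\to0$, so $\frac12\sum_\me\ell_\me|c^{(n)}_\me|^2\to1$ by~\eqref{eq:product}. Pass to a subsequence with $c^{(n)}\to c\neq0$. Evaluating $z$ at the endpoints and using resonance, we obtain
\[
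f_n(\mv)+i\partial_\me f_n(\mv)/\omega_n\to c_{\me,\mv}\qquad\text{for all }\mv\in\mV,\ \me\in\mE_\mv.
\]
Since $\alpha_\mv f_n(\mv)/\omega_n\to0$, the vertex conditions for $f_n$ imply $c\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By~\eqref{eq:product}, the norms of the functions $u_n$ from Lemma~\ref{lem:quasimode} have a positive limit. Hence~\eqref{eq:Parseval} provides eigenvalues of the form $\tau_n^2+o(\tau_n)$. For large $n$ they equal $\omega_n^2$ with $\omega_n=\tau_n+o(1)$, so $(\omega_n)$ is resonant.

Suppose that $\omega_n^2$ is not generic for infinitely many $n$. Each such eigenvalue, simple or not, has a normalized eigenfunction that vanishes at a vertex $\mv\notin\mV_D$, and along a subsequence this is always the same vertex. Lemma~\ref{lem:limit} yields $c\in K\setminus\{0\}$ with $c(\mv)=0$. This is impossible, because $K=\RR a$ by (a) and (b), and $a(\mv)>0$.
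\end{proof}

\section{Metric graphs with cycles and no Dirichlet vertex}\label{sec:cycles}

In the remaining case, $K$ also contains purely imaginary vectors supported on cycles, and these vanish at all vertices. To avoid them, we select an eigenfunction whose inner product with $u_n$ stays away from zero. This device is known from the study of bouncing ball modes in billiards; see~\cite{Zel} and the account in~\cite{Has}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:general} we may assume $\mV_D=\emptyset$, so that $a=(1,\dots,1)$. Let $(\psi_j)$ be the given basis. Lemma~\ref{lem:quasimode}, \eqref{eq:Parseval} and~\eqref{eq:product} give
\begin{equation}\label{eq:moments}
\sum_j\langle u_n,\psi_j\rangle^2\to\frac L2,\qquad\sum_j(\lambda_j-\tau_n^2)^2\langle u_n,\psi_j\rangle^2=o(\tau_n^2).
\end{equation}
The indices with $|\lambda_j-\tau_n^2|>\tau_n$ thus contribute $o(1)$ to the first sum. By Lemma~\ref{lem:count}, the number of the other indices is at most a constant $N$. For large $n$ we can therefore choose $j_n$ with
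\begin{equation}\label{eq:overlap}
\langle u_n,\psi_{j_n}\rangle^2\geq\frac{L}{4N}.
\end{equation}
The second relation in~\eqref{eq:moments} now shows $\lambda_{j_n}=\tau_n^2+o(\tau_n)$. Hence $j_n\to\infty$, and $\omega_n:=\sqrt{\lambda_{j_n}}=\tau_n+o(1)$ is resonant.

Apply Lemma~\ref{lem:limit} to $f_n:=\psi_{j_n}$ and pass to the subsequence. Since $\|W(c,\omega_n)-W(c,\tau_n)\|\to0$, we obtain from~\eqref{eq:product} and (b) that, for every vertex $\mv$,
\[
\lim_n\,\langle u_n,\psi_{j_n}\rangle=\frac12\sum_{\me\in\mE}\ell_\me\re c_\me=\frac L2\,c(\mv)=\frac L2\lim_n\psi_{j_n}(\mv).
\]
The left-hand side is non-zero by~\eqref{eq:overlap}. So for large $n$ in the subsequence, $\psi_{j_n}$ vanishes at no vertex.
\end{proof}

\appendix
\section{A lemma on counting eigenvalues}

The following well-known form of Weyl's law was used only in Section~\ref{sec:cycles}.

\begin{lemma}\label{lem:count}
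We have $\#\{j:\lambda_j\leq\lambda\}=L\sqrt\lambda/\pi+O(1)$ as $\lambda\to\infty$. In particular, $\#\{j:|\lambda_j-\tau^2|\leq\tau\}$ remains bounded as $\tau\to\infty$.
\end{lemma}

\begin{proof}
The Laplacian with Dirichlet conditions at both ends of every edge has the counting function $D(\lambda)=\sum_\me\lfloor\ell_\me\sqrt\lambda/\pi\rfloor$. Its form domain has codimension at most $|\mV|$ in that of $H$, and on this subspace the two quadratic forms differ by at most $\|q\|_\infty\|f\|^2$. For $\lambda\geq\|q\|_\infty$, the min-max principle therefore gives
\[
D(\lambda-\|q\|_\infty)\leq\#\{j:\lambda_j\leq\lambda\}\leq D(\lambda+\|q\|_\infty)+|\mV| .
\]
This proves the first claim. The second follows from $\sqrt{\tau^2+O(\tau)}=\tau+O(1)$.
\end{proof}

\end{document}
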